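\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\def\div{{\rm div}\,}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\X{\mathcal{X}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\cQ{\mathcal{Q}}
\def\cN{\mathcal{N}}
\def\sA{\mathsf{A}}
\def\sP{\mathsf{P}}
\def\eps{\varepsilon}
\def\err{{\rm err}}
\def\re{{\rm Re}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1: }}{\hfill$\diamondsuit$\par\medskip}

\title{Long-time behavior of the Adaptive Biasing Force method:\\ the case of a curved reaction coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The adaptive biasing force (ABF) method computes the free energy associated with a reaction coordinate $\xi$ by biasing a Langevin dynamics with a running estimate of the mean force. Its overdamped mean-field version is known to converge when $\xi$ is linear, and for general $\xi$ after a modification of the diffusion. The unmodified dynamics has been expected to converge as well. We show that this is false, and we find the exact condition. For a periodic scalar reaction coordinate on the torus of dimension $d\ge3$, the ABF dynamics converges for every smooth potential if and only if the level sets of $\xi$ are parallel hyperplanes. For every other $\xi$, there is a potential for which the equilibrium is unstable, a generic initial condition does not lead to the free energy, and a false stationary state exists. Instability and generic non-convergence also occur when the bias is projected onto gradients, when it is averaged over a fixed time scale, and for every local mean force built on a vector field which is not curl-free. The counterexamples are narrow channels which fold back along $\xi$; for some $\xi$, a free particle is enough. Finally, we give a corrected estimator of the mean force for which, with no change of the diffusion, all smooth solutions converge exponentially fast, whatever the potential and the reaction coordinate.
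\end{abstract}

\section{Introduction}

A system of particles in a periodic box is described by a position $q\in\T^d$, where $\T=\R/\Z$, and by a smooth potential $V:\T^d\to\R$. We absorb the inverse temperature in $V$ and in the unit of time. The canonical measure is then proportional to $e^{-V}dq$, and it is invariant for the overdamped Langevin dynamics $dQ_t=-\nabla V(Q_t)\,dt+\sqrt2\,dW_t$. This dynamics is a slow sampler when the measure has several modes. A common remedy is to single out a slow variable $\xi:\T^d\to\T$, the reaction coordinate, and to remove the barriers along it.

Assume that $\nabla\xi$ does not vanish, and let $\Sigma_z=\{\xi=z\}$. For a function $\phi$ on $\T^d$ we write
$$[\phi](z)=\int_{\Sigma_z}\phi\,|\nabla\xi|^{-1}d\sigma_{\Sigma_z},\qquad\text{so that}\qquad\int_{\T^d}\phi\,g(\xi)=\int_\T[\phi]\,g .$$
Functions on $\T$ are identified with their composition with $\xi$, and a prime denotes the derivative in $z$. The \emph{free energy} is $A=-\ln[e^{-V}]$. If $w$ is any smooth vector field with $w\cdot\nabla\xi=1$, then the \emph{mean force} $A'$ is the conditional average of a \emph{local mean force} $f$ (see~\cite{ckv}):
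\begin{equation}\label{eq:f}
A'=\frac{[fe^{-V}]}{[e^{-V}]},\qquad f=w\cdot\nabla V-\div w .
\end{equation}
The \emph{standard choice} is $w=\nabla\xi/|\nabla\xi|^2$.

\subsection{The adaptive biasing force method}

The ABF method~\cite{dp,hc} evaluates the conditional average in~\eqref{eq:f} under the current law of the system, and subtracts the result from the force. In the limit of infinitely many replicas it reads
\begin{equation}\label{eq:abf}
\left\{\begin{aligned}
dX_t&=-\nabla V(X_t)\,dt+B_t(\xi(X_t))\nabla\xi(X_t)\,dt+\sqrt2\,dW_t,\\
B_t(z)&=\E\big(f(X_t)\,\big|\,\xi(X_t)=z\big).
\end{aligned}\right.
\end{equation}
The density $\psi_\infty=e^{-V+A\circ\xi}$ and the bias $B=A'$ form a stationary state, which we call the \emph{equilibrium}. The basic question about the method is whether $B_t$ tends to $A'$.

\subsection{Existing convergence results, and the role of the reaction coordinate}

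Leli\`evre, Rousset and Stoltz~\cite{lrs08} proved exponential convergence for a variant of~\eqref{eq:abf} in which the diffusion coefficient is multiplied by $|\nabla\xi|^{-2}$. For~\eqref{eq:abf} itself they obtained a weaker result, under a smallness condition, and they stated the expectation that convergence holds without the modification~\cite[Section~1.2]{lrs08}. Later analyses take for $\xi$ a coordinate projection. This is the case for the particle approximation~\cite{jlr}, for projected and non-conservative versions~\cite{al,lmm}, and for single-trajectory versions~\cite{bbm,elm}. It is also the case in the work of Leli\`evre and Minoukadeh~\cite{lm}, our starting point. They show on a two-channel model that barriers between parallel channels need not slow the method down. Both~\cite{lm} and~\cite{lmm} present the linearity of $\xi$ as a simplification. The reaction coordinates of molecular simulation are, however, usually nonlinear.

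We prove that linearity is essential. If $d\ge3$, the dynamics~\eqref{eq:abf} converges for every potential if and only if $\xi$ is a linear function, up to a change of variable in $\T$ (Theorem~\ref{th:main}). The usual variants of the method do not remove the obstruction (Theorem~\ref{th:fail}), but a different estimator of the mean force does (Theorem~\ref{th:corr}).

The reason can be seen on the probability current $J$ and the marginal density $p$ of $\xi(X_t)$. The marginal is transported by the flux $[\nabla\xi\cdot J]$. The definition of $B_t$, on the other hand, amounts to the relation $[w\cdot J]=-p'$. With the standard $w$, and if $|\nabla\xi|$ is constant on level sets, the two fluxes are proportional and $p$ diffuses. Suppose now that the current follows a channel which climbs in $\xi$ where $|\nabla\xi|$ is large, comes back where $|\nabla\xi|$ is small, and does so many times. Then the two fluxes have opposite signs, and the bias drives the mass towards the higher density.

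We make this rigorous by reducing the linearized dynamics in a narrow channel to a problem on a curve. Reductions of this type are classical for linear diffusions~\cite{bbs,kz}. The use of three-dimensional wire geometries to reverse the sign of an effective coefficient has a precedent in~\cite{bm}, for the Hall effect. The proof of Theorem~\ref{th:corr} follows the entropy method of~\cite{lrs08}.

Section~\ref{sec:results} describes the setting and states the results. The proofs are in Section~\ref{sec:proof}.

\section{The setting and statement of the main results}\label{sec:results}

Throughout, $d\ge2$, the potential $V$ is smooth, and
$$\text{{\bf [H1]}~~~$\xi:\T^d\to\T$ is smooth, $\nabla\xi$ does not vanish, and the level sets $\Sigma_z$ are connected.}$$

\subsection{A partial differential equation formulation}

For a positive density $\psi$ let $F(\psi)=[f\psi]/[\psi]$. We study the system
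\begin{equation}\label{eq:pde}
\left\{\begin{aligned}
&\partial_t\psi=-\div J,\qquad J=-\nabla\psi-\psi\nabla V+\psi B\nabla\xi,\\
&\tau\,\partial_tB+B=\sP F(\psi).
\end{aligned}\right.
\end{equation}
Here $\tau\ge0$ is a memory time, as in~\cite{lrs07}. The operator $\sP$ is either the identity (the \emph{plain} dynamics) or $\Pi r=r-\int_\T r$ (the \emph{projected} dynamics). The map $\Pi$ is the Helmholtz projection on $\T$, used in~\cite{al,lmm} to make the bias a gradient. The plain dynamics with $\tau=0$ is the Fokker--Planck equation of~\eqref{eq:abf}.

Fix an integer $k>d/2$. If $\tau=0$, the phase space $\X$ is the set of positive probability densities in $H^k(\T^d)$. If $\tau>0$, it is the set of pairs $(\psi,B)$, with $\psi$ as before and $B\in\sP H^k(\T)$. It is a Baire space, on which~\eqref{eq:pde} is globally well posed (Lemma~\ref{lem:wp}). The error on free energy differences is
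$$\err(t)=\sup_{0\le z\le1}\Big|\int_0^z(B_t-A')\Big| .$$

\begin{definition}
The dynamics \emph{fails} for the potential $V$ if both of the following hold.
\begin{itemize}
\item Its linearization at the equilibrium has an eigenvalue with positive real part.
\item There is $\delta>0$ such that $\limsup_{t\to\infty}\err(t)\ge\delta$ for all initial conditions outside a meagre subset of $\X$.
\end{itemize}
\end{definition}

\subsection{Entropy}

Let $p=[\psi]$. As in~\cite{lrs08,lm}, we use the total, macroscopic and microscopic entropies
$$E=\int_{\T^d}\psi\ln\frac{\psi}{\psi_\infty},\qquad E_M=\int_\T p\ln p,\qquad E_m=E-E_M .$$
Since $[\psi_\infty]=1$, the quantity $E_m$ is the average under $p$ of the relative entropies of the conditional laws on $\Sigma_z$. The level sets are compact and connected, and they form a smooth family. Hence the conditional laws of $\psi_\infty$ satisfy a logarithmic Sobolev inequality with a common constant $\rho>0$: the relative entropy is at most $1/(2\rho)$ times the Fisher information. The uniform measure on $\T$ satisfies this inequality with the constant $4\pi^2$.

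\subsection{Main results}

The first result determines the reaction coordinates for which the ABF method always works.

\begin{theorem}\label{th:main}
Let $d\ge3$, assume {\rm[H1]}, and consider the dynamics~\eqref{eq:abf} with the standard choice of $w$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The level sets of $\xi$ are parallel hyperplanes, that is, $\nabla\xi/|\nabla\xi|$ is constant.
\item[(ii)] $|\nabla\xi|$ is constant on each level set.
\item[(iii)] For every $V$ and every initial condition, $\psi_t\to\psi_\infty$ and $B_t\to A'$, uniformly and exponentially fast.
\item[(iv)] For every $V$, the set of initial conditions for which $\err(t)\to0$ is not meagre.
\item[(v)] For every $V$, the equilibrium is the only stationary state.
\end{enumerate}
\end{theorem}

The negative part holds in a much more general form. We allow any $w$ with $w\cdot\nabla\xi=1$ such that
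$$\text{{\bf [H2]}~~~the one-form $w\cdot dq$ is not closed.}$$
For the standard choice, [H2] is the negation of (ii).

\begin{theorem}\label{th:fail}
Let $d\ge3$, and assume {\rm[H1]} and {\rm[H2]}.
\begin{enumerate}
\item[(a)] There is a smooth potential for which the plain dynamics fails for every $\tau\ge0$, and has a stationary state with $B\ne A'$.
\item[(b)] For every $\tau\ge0$, there is a smooth potential for which the projected dynamics fails. The equilibrium is its only stationary state, so that a generic solution has no limit.
\end{enumerate}
\end{theorem}

For some reaction coordinates, no special potential is needed.

\begin{proposition}\label{prop:free}
Let $d\ge2$ and $\xi(q)=q_1+\varphi(q_2)$, where $\varphi:\T\to\T$ is a smooth map of degree one with $\varphi'=-2$ outside an interval of length $1/8$. With the standard $w$, the conclusion of Theorem~\ref{th:fail}(a) holds for $V=0$.
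\end{proposition}

Some change to the method is thus necessary. The known remedies are to alter the diffusion, or to add an extended variable~\cite{lrs08}. Our last result alters only the estimator. We replace the second line of~\eqref{eq:pde} by
\begin{equation}\label{eq:corr}
B=\frac1{a}\left(\frac{[(\nabla\xi\cdot\nabla V-\Delta\xi)\psi]}{[\psi]}+a'\right),\qquad a=\frac{[\,|\nabla\xi|^2\psi]}{[\psi]} .
\end{equation}
At equilibrium, this is the relation between the drift and the diffusion coefficient of the effective dynamics of~\cite{ll} (see also~\cite{lss}), solved for $A'$.

\begin{theorem}\label{th:corr}
Assume {\rm[H1]}, and let $0<r<\min\{\rho,\,4\pi^2\min|\nabla\xi|^2\}$. There is a constant $C$ such that every smooth positive solution on $[0,\infty)$ of the first line of~\eqref{eq:pde}, with $B$ given by~\eqref{eq:corr}, satisfies $\partial_tp=(ap')'$ and
$$E(t)+\int_\T|F(\psi_t)-A'|^2p_t+\int_t^\infty\!\!\int_\T|B_s-A'|^2p_s\,dz\,ds\le C\,E(0)\,e^{-2rt}.$$
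If $|\nabla\xi|$ is constant on each level set, then~\eqref{eq:corr} is the ABF estimator $F(\psi)$ with the standard $w$.
\end{theorem}

\begin{remark}
Like the results of~\cite{lrs08,lm}, Theorem~\ref{th:corr} is about a given smooth solution. We do not prove that such solutions exist for~\eqref{eq:corr} in general. Theorems~\ref{th:main} and~\ref{th:fail} need no such assumption. They concern the mean-field dynamics with a scalar periodic $\xi$ and a fixed memory time. They do not cover averages over the whole past, and they do not say that failure is frequent among molecular potentials.
\end{remark}

\section{Proof of the main results}\label{sec:proof}

\subsection{Preliminary computations}

Testing against functions of $\xi$ shows that $[\div Y]=[Y\cdot\nabla\xi]'$ for every vector field $Y$. In particular $[\phi]'=[\div(\phi w)]$. Hence $\phi\mapsto[\phi]$ maps $H^s(\T^d)$ into $H^s(\T)$ for $s\ge0$. Moreover $[w\cdot\nabla\psi]=p'-[\psi\,\div w]$, so that, for any bias $B$,
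\begin{equation}\label{eq:flux}
\partial_tp=-[\nabla\xi\cdot J]',\qquad [w\cdot J]=-p'+p\,\big(B-F(\psi)\big).
\end{equation}

The set $\X$ is open in an affine space over a Hilbert space $\cH$. We write~\eqref{eq:pde} as $\dot x=-\sA x+\cN(x)$, where $\sA$ acts as $-\Delta$ on $\psi$ and as $0$ on $B$. The operator $\sA$ is self-adjoint and nonnegative on $\cH$. Since $H^k$ is an algebra, $(1+\sA)^{-1/2}\cN$ is a smooth map from $\X$ to $\cH$.

\begin{lemma}\label{lem:wp}
The system~\eqref{eq:pde} defines a global semiflow on $\X$, which depends smoothly on the initial condition. The densities $\psi_t$ are bounded in $H^{k+1/2}$ for $t\ge1$, and they are smooth for $t>0$ if $\tau=0$. There is a compact subset of $\X$ which attracts every solution.
\end{lemma}

\begin{proof}
Local existence and smooth dependence follow from the theory of semilinear parabolic equations~\cite[Chapter~3]{henry}. Since $|F(\psi)|\le\|f\|_\infty$, we have $\|B_t\|_\infty\le2\|f\|_\infty+e^{-t/\tau}\|B_0\|_\infty$, the last term being absent if $\tau=0$. So $\psi$ solves a Fokker--Planck equation with a bounded drift. By the two-sided Gaussian bounds on its fundamental solution~\cite{aronson}, $\psi$ stays between two positive constants. For large $t$, these constants, and those below, do not depend on the initial condition.

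Write $\|\cdot\|_k$ for the $H^k$ norm. The Moser product and composition inequalities give $\|F(\psi)\|_k\le C\|\psi\|_k$ and $\|\psi B\nabla\xi\|_k\le C(\|\psi\|_k+\|B\|_k)$. Therefore
$$\frac d{dt}\|\psi\|_k^2+\|\nabla\psi\|_k^2\le C(\|\psi\|_k^2+\|B\|_k^2),\qquad\tau\frac d{dt}\|B\|_k^2+\|B\|_k^2\le C\|\psi\|_k^2 .$$
By interpolation, $\|\psi\|_k^2\le\eta\|\nabla\psi\|_k^2+C_\eta$ for every $\eta>0$. Thus $y=\|\psi\|_k^2+C'\tau\|B\|_k^2$ satisfies $\dot y\le-cy+C$ for a suitable $C'$. This gives global existence and an eventual uniform bound in $H^k$.

Duhamel's formula then bounds $\psi_t$ in $H^{k+1/2}$. For $\tau>0$, it also shows that $B_t$ is the sum of a term bounded in $H^{k+1/2}$ and of a term which tends to $0$ in $H^k$. This gives the compact attracting set. For $\tau=0$, smoothness follows by iteration.
\end{proof}

Subtracting $A\circ\xi$ from $V$ only subtracts $A'$ from $f$ and $B$. Until the end of Section~\ref{sec:proj} we therefore take
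$$V=-\ln\mu,\qquad\text{with $\mu$ smooth, positive and such that $[\mu]=1$}.$$
Then $A=0$, $\psi_\infty=\mu$ and $f\mu=-\div(\mu w)$. Let $\nabla^*Y=-\mu^{-1}\div(\mu Y)$ and $\Lambda=\nabla^*\nabla$. With $\psi=\mu(1+h)$ and $B=b$, the linearization of~\eqref{eq:pde} is
\begin{equation}\label{eq:lin}
\partial_th=-\Lambda h+\nabla^*(b\nabla\xi),\qquad\tau\partial_tb+b=\sP F_0h,\qquad F_0h=[f\mu h]=[\mu\,w\cdot\nabla h]-[\mu h]',
\end{equation}
where $\int\mu h=0$. Note that $F_0$ vanishes on functions of $\xi$. The eigenfunctions of~\eqref{eq:lin} with $\re\lambda>0$ are smooth, by elliptic regularity.

\subsection{From an unstable eigenvalue to non-convergence}

The next lemma combines two classical tools, invariant cones and backward uniqueness.

\begin{lemma}\label{lem:generic}
If~\eqref{eq:lin} has an eigenvalue with positive real part, then the dynamics fails.
\end{lemma}

\begin{proof}
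Let $S$ be the time-one map, $x_*$ the equilibrium and $T=DS(x_*)$.

\emph{Step 1: cones.} If $\tau=0$, then $T$ is compact. If $\tau>0$, it is a compact perturbation of $(h,b)\mapsto(0,e^{-1/\tau}b)$. So its spectrum outside the closed unit disc is finite, and it is not empty by assumption. We may thus write $\cH=\cH_u\oplus\cH_c$, with $T$-invariant factors and $\cH_u\ne\{0\}$, and choose an equivalent norm $\|v\|=\max(\|v_u\|,\|v_c\|)$ such that
$$\|Tv_u\|\ge r_2\|v_u\|,\qquad\|Tv_c\|\le r_1\|v_c\|,\qquad1<r_1<r_2 .$$
Let $\mathcal K$ be the open cone $\{\|v_c\|<\|v_u\|\}$. Let $\mathcal B$ be a closed ball around $x_*$ on which $\|DS-T\|<(r_2-r_1)/2$. If $x,y\in\mathcal B$ and $x-y\in\mathcal K$, then $Sx-Sy\in\mathcal K$ and $\|Sx-Sy\|\ge r_1\|x-y\|$. Hence the difference of two points whose orbits stay in $\mathcal B$ is not in $\mathcal K$.

\emph{Step 2: $DS^n(x)$ has dense range.} Its adjoint is the solution operator on $[0,n]$ of $\dot y=-\sA y+\cN'(x_{n-t})^*y$. This equation has the form $\dot y=-\tilde\sA y+R$, with $\tilde\sA=1+\sA$ and $\|R\|\le C\|\tilde\sA^{1/2}y\|$ in the Hilbert norm. We use the argument of~\cite{bt}. For $t>0$, and as long as $y\ne0$, the quotient $Q=\|\tilde\sA^{1/2}y\|^2/\|y\|^2$ satisfies
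$$\frac12\dot Q=\frac{-\|(\tilde\sA-Q)y\|^2+\langle(\tilde\sA-Q)y,R\rangle}{\|y\|^2}\le\frac{C^2}4Q .$$
So $Q$ stays bounded, and $\frac d{dt}\ln\|y\|\ge-Q-C\sqrt Q$ shows that $y$ does not reach $0$. The adjoint is therefore injective.

\emph{Step 3: Baire.} The set $\mathcal Z_n=\{x:\ S^lx\in\mathcal B\text{ for all }l\ge n\}$ is closed. Suppose that it has an interior point $x$. By Step~2, there is $v$ with $DS^n(x)v\in\mathcal K$. Then $S^n(x+\eta v)-S^n(x)\in\mathcal K$ for small $\eta>0$, which contradicts Step~1. So $\bigcup_n\mathcal Z_n$ is meagre.

\emph{Step 4.} It remains to show that $\limsup\|x_t-x_*\|$ is small whenever $\limsup\err(t)$ is small, uniformly over all solutions. We use the compact attracting set of Lemma~\ref{lem:wp}. On this set, the bias is small in $H^k$ when its primitive is uniformly small. So $\limsup\|B_t\|_\infty$ is small. For large $t$, the function $h=\psi/\mu-1$ satisfies
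$$\frac d{dt}\int\mu h^2\le-\int\mu|\nabla h|^2+C\|B_t\|_\infty^2 .$$
By the Poincar\'e inequality, $h$ is eventually small in $L^2$. By compactness again, it is eventually small in $H^k$.
\end{proof}

\subsection{A criterion for the plain dynamics}

Let $u$ solve $\Lambda u=\nabla^*\nabla\xi$, and set
$$\alpha=\nabla\xi-\nabla u,\qquad\kappa(\mu)=\int_{\T^d}\mu\,w\cdot\alpha .$$
Then $\div(\mu\alpha)=0$. To first order, $\mu\alpha$ is the stationary current created by a constant bias.

\begin{lemma}\label{lem:crit}
If $\kappa(\mu)<0$, then the plain dynamics fails for every $\tau\ge0$, and it has a stationary state with $\int_\T B\ne0$. For any $\mu$, the equilibrium is the only stationary state with $\int_\T B=0$, for both choices of $\sP$.
\end{lemma}

\begin{proof}
For $\lambda\ge0$, define on the real space $L^2(\T)$ the operator
$$N(\lambda)b=F_0(\lambda+\Lambda)^{-1}\nabla^*(b\nabla\xi),$$
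where the inverse acts on functions of $\mu$-mean zero. It maps into $H^1(\T)$, so it is compact. It is norm continuous in $\lambda$, and $\|N(\lambda)\|\le C\lambda^{-1/2}$. If $1+\tau\lambda$ is an eigenvalue of $N(\lambda)$, then $\lambda$ is an eigenvalue of~\eqref{eq:lin}.

If $b=g'$ with $g$ periodic, then $\Lambda^{-1}\nabla^*(b\nabla\xi)$ is a function of $\xi$, and $N(0)b=0$. Therefore $N(0)b=(\int_\T b)\,F_0u$. The only nonzero eigenvalue of this rank-one operator is
$$\int_\T F_0u=\int\mu\,w\cdot\nabla u=1-\kappa(\mu)>1 .$$
So the Leray--Schauder degree~\cite{deimling} of ${\rm Id}-(1+\tau\lambda)^{-1}N(\lambda)$ on the unit ball is $-1$ at $\lambda=0$. It is $+1$ for large $\lambda$. Hence this operator has a kernel for some $\lambda>0$, and Lemma~\ref{lem:generic} applies.

For $B\in C(\T)$, let $\psi_B$ be the invariant density of the diffusion with the frozen bias $B$. It depends smoothly on $B$ in $W^{1,s}$, for $d<s<\infty$. When $B$ stays bounded, $\psi_B$ is bounded in that space and bounded away from zero. So $\mathcal T(B)=F(\psi_B)$ is a completely continuous map on $C(\T)$, with values in the ball of radius $\|f\|_\infty$. The degree of ${\rm Id}-\mathcal T$ on a larger ball is $1$. Since $D\mathcal T(0)=N(0)$, the fixed point $0$ has index $-1$. So there is another fixed point, and it is smooth by elliptic regularity.

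Finally, if $B=g'$ with $g$ periodic, then $\psi_B$ is proportional to $\mu e^g$ and $F(\psi_B)=0$. A stationary state with $\int B=0$ therefore has $B=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
The level sets are graphs over $(q_2,\dots,q_d)$, so [H1] holds. We have $\mu=1$, $[\mu]=1$ and $\alpha=(1,1,0,\dots,0)$. The function $t\mapsto(1+t)/(1+t^2)$ is at most $5/4$, and equals $-1/5$ at $t=-2$. Hence
$$\kappa=\int_0^1\frac{1+\varphi'}{1+\varphi'^2}\le-\frac78\cdot\frac15+\frac18\cdot\frac54<0 ,$$
and Lemma~\ref{lem:crit} applies.
\end{proof}

\subsection{Narrow channels}\label{sec:thin}

From here to the end of Section~\ref{sec:proj}, $d\ge3$. A polygonal path is \emph{admissible} if it is a simple arc or a simple closed curve, and if the derivative of $\xi$ along each closed edge does not vanish.

\begin{lemma}\label{lem:poly}
Let $\Gamma_0$ be a Lipschitz path of length $\ell>0$, and let $\mathcal E$ be a finite union of segments. Then $\Gamma_0$ is a uniform limit of admissible paths with the same end points and of length at most $6\ell$, which meet $\mathcal E$ at most at these end points. The integrals of continuous one-forms converge along this approximation.
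\end{lemma}

\begin{proof}
Inscribe in $\Gamma_0$ a polygon of small mesh. Replace each edge $e$, starting at a point $q$, by the two edges $e+2|e|n$ and $-2|e|n$, where $n=\nabla\xi(q)/|\nabla\xi(q)|$. The length is multiplied by at most $5$. The component of each new edge along $n$ is, in absolute value, at least a third of its length. So these edges are transverse to the level sets if the mesh is small.

Now move slightly all vertices except the end points. Transversality is preserved. Since $d\ge3$, almost every such displacement gives a simple path which avoids $\mathcal E$ away from its end points. The last statement follows from uniform convergence and the bound on the length.
\end{proof}

Let $\Gamma:[0,L]\to\T^d$ be admissible, and let $z(s)$ be a real lift of $\xi(\Gamma(s))$. We assume that $z(0)=0$ and $z(L)=1$, and we parametrize $\Gamma$ so that $|\dot z|=1$. For a function $\phi$ on $[0,L]$, set
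$$\{\phi\}(z)=\sum_{s:\ \xi(\Gamma(s))=z}\phi(s),\qquad\text{so that}\qquad\int_0^L\phi\,g(z(s))\,ds=\int_\T\{\phi\}\,g .$$
A \emph{weight} is a piecewise continuous function $\theta$ on $[0,L]$, lying between two positive constants, with $\{\theta\}=1$. We set
$$\sigma=\theta/|\dot\Gamma|^2,\qquad\omega=w(\Gamma)\cdot\dot\Gamma .$$

Let $m$ be the probability density proportional to $\exp(-1/(1-|y|^2))$ on the unit ball of $\R^d$. It is log-concave, so it satisfies a Poincar\'e inequality. Define the smooth functions $\nu_\eps$ and $\mu_\eps$ by
$$\int\phi\,\nu_\eps=\int_0^L\!\!\int\phi(\Gamma(s)+\eps y)\,\theta(s)m(y)\,dy\,ds,\qquad\mu_\eps=\frac{\nu_\eps+\eps}{[\nu_\eps+\eps]} .$$
Then $\mu_\eps>0$ and $[\mu_\eps]=1$. The potential $-\ln\mu_\eps$ has a channel of width $\eps$ around $\Gamma$.

On each edge, $\partial_s\xi(\Gamma(s)+\eps y)=\pm1+O(\eps)$. Changing variables on each edge, we obtain for every continuous $\phi$ that
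\begin{equation}\label{eq:marg}
[\nu_\eps\phi]\to\{\theta\phi(\Gamma)\}\quad\text{boundedly, and locally uniformly outside a finite set of levels.}
\end{equation}
Also $[\nu_\eps]\ge c>0$ for small $\eps$. Indeed, the translate $\Gamma+\eps y$ crosses all levels in $[0,1/2]$ if it starts below the level $0$. This happens for a set of $y$ whose $m$-measure tends to $1/2$. The levels in $[1/2,1]$ are treated in the same way, with the other end point. Thus $\mu_\eps$ is uniformly comparable to $\nu_\eps+\eps$.

\begin{lemma}\label{lem:current}
Let $Y_\eps$ be vector fields with $\div(\mu_\eps Y_\eps)=\mu_\eps r_\eps$ and $\int\mu_\eps(|Y_\eps|^2+|r_\eps|^2)\le C$. Along a subsequence of any sequence $\eps\to0$, there is $j\in L^2(0,L)$ such that
\begin{gather}
\int\mu_\eps Y_\eps\cdot v\to\int_0^Lj\,v(\Gamma)\cdot\dot\Gamma\,ds\quad\text{for every continuous vector field $v$},\label{eq:cur1}\\
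\int Y_\eps(\Gamma(s)+\eps y)\cdot\dot\Gamma(s)\,m(y)\,dy\rightharpoonup j/\sigma\quad\text{weakly in $L^2(0,L)$}.\label{eq:cur2}
\end{gather}
\end{lemma}

\begin{proof}
The functions $Y_\eps(\Gamma(s)+\eps y)$ are bounded in $L^2(ds\,m(y)dy)$. Take a weak limit, and let $\bar Y(s)$ be its average in $y$. By~\eqref{eq:marg}, the normalizing factor $[\nu_\eps+\eps]^{-1}$, evaluated at $\Gamma(s)+\eps y$, tends to $1$ boundedly and almost everywhere. The constant part of $\nu_\eps+\eps$ contributes at most $C\eps\int|Y_\eps|=O(\sqrt\eps)$. Hence
$$\int\mu_\eps Y_\eps\cdot v\to\int_0^L\theta\,\bar Y\cdot v(\Gamma)\,ds .$$

If a smooth function $\phi$ vanishes on $\Gamma$, then $|\int\mu_\eps Y_\eps\cdot\nabla\phi|\le C\|\phi\|_{L^2(\mu_\eps)}\to0$. Take $\phi(q)=\zeta(q)\,n\cdot(q-q_0)$. Here $q_0$ is an interior point of an edge, $n$ is orthogonal to this edge, and $\zeta$ is any smooth function supported near $q_0$. On $\Gamma$ we have $\nabla\phi=\zeta n$. So $\bar Y$ is tangent to $\Gamma$, and we may write $\theta\bar Y=j\dot\Gamma$. Both statements follow.
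\end{proof}

Since $\Gamma$ is simple, a smooth function of $s$ which is constant near each vertex is the restriction of a smooth function on $\T^d$. Such restrictions are therefore dense in $H^1(0,L)$, or in its periodic subspace if $\Gamma$ is closed.

\medskip
\begin{proof}[Proof of Theorem~\ref{th:fail}(a)]
Start from a point of $\Sigma_0$, follow the flow of $w$ for a unit time, and come back within $\Sigma_0$. This gives a closed path with $\oint d\xi=1$. By [H2] and Stokes' formula, there is a small contractible loop with $\oint w\cdot dq<0$. Insert in the path a detour which goes many times around this loop, and apply Lemma~\ref{lem:poly}. We get an admissible closed curve $\Gamma$ with
$$\oint_\Gamma d\xi=1,\qquad\int_0^L\omega\,ds<0 .$$
Take the weight $\theta(s)=1/\{1\}(z(s))$, and let $\alpha_\eps$ be the field $\alpha$ associated with $\mu_\eps$.

This field is an orthogonal projection of $\nabla\xi$ in $L^2(\mu_\eps)$, so Lemma~\ref{lem:current} applies with $r_\eps=0$. By~\eqref{eq:cur1} with $v=\nabla\phi$, we have $\int j\,\partial_s(\phi\circ\Gamma)\,ds=0$ for all smooth $\phi$. Hence $j$ is constant. The circulation of $\alpha_\eps$ along every translate of $\Gamma$ equals $1$, so~\eqref{eq:cur2} gives $j\int_0^L\sigma^{-1}=1$. Thus $j>0$, and $\kappa(\mu_\eps)\to j\int_0^L\omega<0$ along the subsequence. We conclude with Lemma~\ref{lem:crit}.
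\end{proof}

\subsection{The projected dynamics}\label{sec:proj}

The instability found above comes from the mean of the bias, which the projection removes. We now need a second construction, in which $\Gamma$ is an open arc. All functions in this section are complex valued. Let $L^2_0$ be the space of mean-zero functions in $L^2(\T)$. For $r\in L^1(\T)$, let $\cI r$ be the primitive of $\Pi r$ with mean zero.

For $\re\lambda>0$ and $g\in L^2_0$, define
$$M_\eps(\lambda)g=-[\mu_\eps u]+\cI[\mu_\eps\,w\cdot\nabla u],\qquad\text{where}\quad(\lambda+\Lambda)u=-\lambda g$$
and $\Lambda$ is associated with $\mu_\eps$. Then $(M_\eps(\lambda)g)'=\Pi F_0u$. If $M_\eps(\lambda)g=(1+\tau\lambda)g$ with $g\ne0$, then $h=u+g$ and $b=g'$ form an eigenfunction of the projected system~\eqref{eq:lin}, with eigenvalue $\lambda$.

The corresponding operator on the arc is $M_0(\lambda)g=-\{\theta U\}+\cI\{\omega j\}$, where
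\begin{equation}\label{eq:1d}
j=\sigma\dot U,\qquad\partial_sj=\lambda\theta\,\big(U+g(z(s))\big),\qquad j(0)=j(L)=0 .
\end{equation}
The problem~\eqref{eq:1d} is coercive for $\re\lambda>0$. Both $M_\eps(\lambda)$ and $M_0(\lambda)$ are compact on $L^2_0$ and analytic in $\lambda$.

\begin{lemma}\label{lem:reduce}
Suppose that $1+\tau\lambda_0-M_0(\lambda_0)$ has a kernel, for some $\lambda_0$ with $\re\lambda_0>0$. Then, for small $\eps$, the projected dynamics fails for the potential $-\ln\mu_\eps$.
\end{lemma}

\begin{proof}
\emph{Step 1: $M_\eps\to M_0$ in norm, locally uniformly in $\lambda$.} Since $M_0$ is compact and continuous in $\lambda$, it is enough to prove the following. If $\lambda_\eps\to\lambda$ with $\re\lambda>0$, and $g_\eps\rightharpoonup g$ weakly, then $M_\eps(\lambda_\eps)g_\eps\to M_0(\lambda)g$ strongly along a subsequence.

The corresponding functions $u_\eps$ satisfy, with norms in $L^2(\mu_\eps)$,
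$$\re\lambda_\eps\,\|u_\eps\|^2+\|\nabla u_\eps\|^2\le|\lambda_\eps|\,\|g_\eps\|\,\|u_\eps\| .$$
So they are bounded in $H^1(\mu_\eps)$. Lemma~\ref{lem:current} applies to $Y_\eps=\nabla u_\eps$ and gives a current $j$. The averages $U_\eps(s)=\int u_\eps(\Gamma(s)+\eps y)m(y)\,dy$ are bounded in $H^1(0,L)$. Along a subsequence they converge uniformly to some $U$, and $\sigma\dot U=j$ by~\eqref{eq:cur2}. The Poincar\'e inequality for $m$ gives
$$\int_0^L\!\!\int|u_\eps(\Gamma(s)+\eps y)-U_\eps(s)|^2m(y)\,dy\,ds\le C\eps^2 .$$
Let $\tilde U$ be a continuous function on $\T^d$ with $\tilde U(\Gamma)=U$, and let $v_\eps=|u_\eps-\tilde U|$. Then $\int\nu_\eps v_\eps^2\to0$, and $\eps\int v_\eps^2\le C$. By the Cauchy--Schwarz inequality on each level set,
$$[\mu_\eps v_\eps]\le C[\nu_\eps v_\eps^2]^{1/2}+C\eps[v_\eps^2]^{1/2}\to0\quad\text{in }L^2(\T).$$
With~\eqref{eq:marg}, we get for every smooth $\phi$
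$$[\mu_\eps u_\eps\phi]\to\{\theta U\phi(\Gamma)\}\quad\text{and}\quad[\mu_\eps\phi]\to\{\theta\phi(\Gamma)\}\qquad\text{in }L^2(\T).$$
We can now pass to the limit in $\int\mu_\eps\nabla u_\eps\cdot\nabla\phi+\lambda_\eps\int\mu_\eps(u_\eps+g_\eps)\phi=0$. This yields the weak form of~\eqref{eq:1d}.

Finally, $[\mu_\eps w\cdot\nabla u_\eps]$ is bounded in $L^2(\T)$. It converges weakly to $\{\omega j\}$, by~\eqref{eq:cur1} with $v=\phi(\xi)w$. As $\cI$ is compact on $L^2(\T)$, Step~1 is proved.

\emph{Step 2.} In~\eqref{eq:1d} we have $\int\theta U=0$. The energy estimate and the Poincar\'e inequality on $[0,L]$ then give $\|M_0(\lambda)\|=O(|\lambda|)$ as $\lambda\to0$. So $1+\tau\lambda-M_0(\lambda)$ is invertible for small $\lambda$. By the analytic Fredholm theorem, it is invertible on a small circle around $\lambda_0$, contained in the open right half-plane.

By Step~1, the inverses of $1+\tau\lambda-M_\eps(\lambda)$ are bounded on this circle, uniformly for small $\eps$. Suppose that they exist on the whole disc, along a sequence $\eps\to0$. By the maximum principle they are then uniformly bounded at $\lambda_0$, and the limit operator is injective there. This is a contradiction. So~\eqref{eq:lin} has an eigenvalue in the disc, and Lemma~\ref{lem:generic} applies.
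\end{proof}

It remains to find the arc and the weight. The arc consists of two increasing pieces which carry almost all the mass, joined by a coil along which the weight decays steeply.

\begin{lemma}\label{lem:coil}
Assume {\rm[H2]} and let $\tau\ge0$. After adding a suitable constant to $\xi$, there are an admissible arc and a weight which satisfy the hypothesis of Lemma~\ref{lem:reduce}.
\end{lemma}

\begin{proof}
\emph{Step 1: the arc.} Let $\Phi=-\cI\mathbf 1_{(0,1/2)}$, so that $\Phi(z)=(1-4z)/8$ on $[0,1/2]$. Let $\Omega=\{0<\xi<1/2\}$, which is connected by [H1]. On $\Omega$, the exterior derivative of the one-form $\Phi(\xi)\,w\cdot dq$ is
$$\Phi(\xi)\,d(w\cdot dq)-\tfrac12\,d\xi\wedge(w\cdot dq).$$
Take a point $q_0$ where $d(w\cdot dq)\ne0$. By adding a constant to $\xi$, we can give $\xi(q_0)$ any value in $(0,1/2)$. The expression above vanishes at $q_0$ for at most one of these values. We may thus assume that there is a loop in $\Omega$ on which $\Phi(\xi)\,w\cdot dq$ has a positive integral.

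Choose disjoint admissible arcs $\Gamma^-$ and $\Gamma^+$, along which $\xi$ increases from $0$ to $1/2$ and from $1/2$ to $1$ respectively. Fine polygons inscribed in two flow lines of $\nabla\xi$ will do. Attach to the end of $\Gamma^-$ and to the beginning of $\Gamma^+$ two short transverse segments which enter $\Omega$ and meet nothing else. Join their free ends by a path in $\Omega$ which goes $n$ times around the loop, and apply Lemma~\ref{lem:poly} to this path.

We obtain an admissible arc $\Gamma$. With $s_1=1/2$ and $s_2=L-1/2$, it is made of $\Gamma^-$ on $[0,s_1]$, of a \emph{coil} in $\Omega$ on $(s_1,s_2)$, and of $\Gamma^+$ on $[s_2,L]$. The number
$$K=\int_{s_1}^{s_2}\Phi(z(s))\,\omega(s)\,ds$$
grows linearly with $n$, and so does the bound on the length of the coil. Hence $K$ is as large as we wish, and $\int_{s_1}^{s_2}|\omega|\le CK$ with $C$ independent of $n$.

\emph{Step 2: a limit operator.} Let $\bar z(s)=1/2$ on $[s_1,s_2]$ and $\bar z(s)=z(s)$ elsewhere. On $C[0,L]$, define the compact operator
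$$\cM j(s)=\int_0^{\bar z(s)}\cI\{\omega j\}\,dz .$$
The function $\cM j$ is constant on $[s_1,s_2]$. An integration by parts gives its value there:
\begin{equation}\label{eq:Ms1}
\cM j(s_1)=\int_0^L\Phi(z(s))\,\omega(s)\,j(s)\,ds .
\end{equation}
Let $e=\min(\bar z,1-\bar z)$. We claim that, for $n$ large enough,
\begin{equation}\label{eq:claim}
2\,\cM e(s_1)>\tau,\qquad\text{and $\cM$ has a positive eigenvalue.}
\end{equation}
By~\eqref{eq:Ms1}, $2\,\cM e(s_1)=K+O(1)$ as $n\to\infty$, which gives the first point.

For the second one, write $\cM j=\cM'j+\cM(j\mathbf 1_{(s_1,s_2)})$. The norm of $\cM'$ is bounded independently of $n$. The function $j_0=\cM\mathbf 1_{(s_1,s_2)}$ satisfies $j_0(s_1)=K$ and $\|j_0\|_\infty\le CK$. For $0\le\lambda\le2/K$, set $j_\lambda=({\rm Id}-\lambda\cM')^{-1}j_0$. This function is constant on $[s_1,s_2]$, so it solves $j=\lambda\cM j$ as soon as $\lambda j_\lambda(s_1)=1$. Now $\lambda j_\lambda(s_1)=\lambda K+O(\lambda^2K)$ is real. It vanishes at $\lambda=0$ and exceeds $1$ at $\lambda=2/K$. The intermediate value theorem proves~\eqref{eq:claim}. We fix such an $n$; from now on, constants may depend on $\Gamma$.

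\emph{Step 3: the weight.} For $\gamma\ge1$, let $\tilde\theta(s)=e^{-\gamma(s-s_1)}$ on $(s_1,s_2)$ and $\tilde\theta=1$ elsewhere. Set $\theta=\tilde\theta/\{\tilde\theta\}(z)$. Since $1\le\{\tilde\theta\}\le C$, the functions $\theta$ and $\sigma$ are comparable to $\tilde\theta$, uniformly in $\gamma$. In particular,
\begin{equation}\label{eq:steep}
\int_{s_1}^{s_2}\theta\le\frac1\gamma,\qquad\theta(s)\int_{s_1}^s\sigma^{-1}\le\frac C\gamma\quad\text{for }s_1<s<s_2 .
\end{equation}
We have $\theta=1$ on $(s_2,L)$. As $\gamma\to\infty$, $\theta$ tends to $1-\mathbf 1_{(s_1,s_2)}$ in $L^1$.

For $j\in C[0,L]$, let $U$ be the primitive of $j/\sigma$ with $\int\theta U=0$. Define the compact operators
$$\cM_\gamma j(s)=\int_0^s\theta\,\Big(U-\{\theta U\}(z)+\cI\{\omega j\}(z)\Big),\qquad\cQ_\gamma j(s)=\int_0^s\theta U .$$
It suffices to find $j\ne0$ and $\lambda$ with $\re\lambda>0$ such that
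\begin{equation}\label{eq:pencil}
(1+\tau\lambda)\,j=\lambda\,\cM_\gamma j+\tau\lambda^2\cQ_\gamma j .
\end{equation}
Indeed, set $g=(1+\tau\lambda)^{-1}(-\{\theta U\}+\cI\{\omega j\})\in L^2_0$. Then~\eqref{eq:pencil} reads $j(s)=\lambda\int_0^s\theta\,(U+g(z))$, which gives~\eqref{eq:1d}. So $M_0(\lambda)g=(1+\tau\lambda)g$. Moreover $g\ne0$, by uniqueness for~\eqref{eq:1d}.

Let $U_0(z)$ be the value of $U$ at the point of $\Gamma^-\cup\Gamma^+$ with level $z$. The difference $U-U_0(z)$ vanishes outside the coil. The coil only visits levels of $\Gamma^-$, so on the coil this difference is at most $\|j\|_\infty(C+\int_{s_1}^s\sigma^{-1})$ in modulus. By $\{\theta\}=1$ and~\eqref{eq:steep},
$$\int_0^L\theta\,|U-\{\theta U\}(z)|\le2\int_0^L\theta\,|U-U_0(z)|\le\frac C\gamma\|j\|_\infty .$$
Together with the $L^1$ convergence of $\theta$, this proves that $\cM_\gamma\to\cM$ in operator norm.

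\emph{Step 4: the case $\tau=0$.} By~\eqref{eq:claim}, $\cM$ has an isolated positive eigenvalue. For large $\gamma$, the compact operator $\cM_\gamma$ has an eigenvalue close to it. The inverse $\lambda$ of this eigenvalue has positive real part, and it solves~\eqref{eq:pencil}.

\emph{Step 5: the case $\tau>0$.} Set
$$R_\gamma=\int_{s_1}^{s_2}\sigma^{-1},\qquad\ell_\gamma(j)=\frac1{R_\gamma}\int_{s_1}^{s_2}\frac j\sigma,\qquad e_\gamma(s)=\int_0^s\theta\,\big(1-2\,\mathbf 1_{(s_2,L)}\big).$$
Then $R_\gamma\to\infty$, the form $\ell_\gamma$ is an average over $[s_1,s_2]$, and $e_\gamma\to e$ uniformly. By~\eqref{eq:steep}, and since $\int_{s_2}^L\theta=1/2$, the difference between $U$ and $R_\gamma\ell_\gamma(j)(\mathbf 1_{(s_2,L)}-1/2)$ has norm at most $C\|j\|_\infty$ in $L^1(\theta\,ds)$. Therefore
$$\cQ_\gamma j=-\tfrac12R_\gamma\,\ell_\gamma(j)\,e_\gamma+\cQ'_\gamma j,\qquad\|\cQ'_\gamma\|\le C .$$
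On a disc around $0$ which does not depend on $\gamma$, we may define the analytic function
$$j_\lambda=\big(1+\tau\lambda-\lambda\cM_\gamma-\tau\lambda^2\cQ_\gamma'\big)^{-1}e_\gamma=e_\gamma+\lambda(\cM_\gamma-\tau)e_\gamma+O(\lambda^2).$$
It solves~\eqref{eq:pencil} if $-\frac12\tau R_\gamma\lambda^2\ell_\gamma(j_\lambda)=1$. This condition reads
$$\lambda^2\big(1+\chi_\gamma\lambda+O(\lambda^2)\big)=-\eta^2,\qquad\text{where}\quad\chi_\gamma=\frac{\ell_\gamma(\cM_\gamma e_\gamma)}{\ell_\gamma(e_\gamma)}-\tau,\quad\eta^2=\frac2{\tau R_\gamma\ell_\gamma(e_\gamma)},$$
and the remainder is uniform in $\gamma$. As $\gamma\to\infty$, we have $\ell_\gamma(e_\gamma)\to1/2$ and $\eta\to0$. The real numbers $\chi_\gamma$ tend to $2\cM e(s_1)-\tau$, which is positive by~\eqref{eq:claim}. Take the square root of the equation, and invert the analytic function $\lambda(1+\chi_\gamma\lambda/2+O(\lambda^2))$ near $0$. We find a solution
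$$\lambda=i\eta+\tfrac12\chi_\gamma\eta^2+O(\eta^3),\qquad\eta>0 .$$
Its real part is positive for large $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fail}(b)]
Adding a constant to $\xi$ does not change the spectrum of~\eqref{eq:lin}. Failure thus follows from Lemmas~\ref{lem:coil} and~\ref{lem:reduce}. The uniqueness of the stationary state is the last assertion of Lemma~\ref{lem:crit}.
\end{proof}

\subsection{Controlling the entropy for the corrected estimator}

We return to a general potential $V$ and to $d\ge2$.

\medskip
\begin{proof}[Proof of Theorem~\ref{th:corr}]
We have $[\nabla\xi\cdot\nabla\psi]=(ap)'-[\psi\Delta\xi]$. So~\eqref{eq:corr} is equivalent to $[\nabla\xi\cdot J]=-ap'$, and~\eqref{eq:flux} gives $\partial_tp=(ap')'$. Set
$$b=B-A',\qquad Y=\nabla\ln\frac\psi{\psi_\infty}-\Big(b+\frac{p'}p\Big)\nabla\xi,\qquad D=\int\psi|Y|^2,\qquad D_M=\int_\T a\,\frac{p'^2}p .$$
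Then $J=-\psi\,(Y+(p'/p)\nabla\xi)$, and the relation $[\nabla\xi\cdot J]=-ap'$ becomes $[\psi\,Y\cdot\nabla\xi]=0$. Using this orthogonality in $\dot E=\int J\cdot\nabla\ln(\psi/\psi_\infty)$, we find $\dot E=-D-D_M-\int_\T ap'b$. Hence
\begin{equation}\label{eq:ent}
\dot E_M=-D_M,\qquad\dot E_m=-D-\int_\T a\,p'\,b .
\end{equation}
The component of $Y$ tangent to $\Sigma_z$ is the tangential gradient of $\ln(\psi/\psi_\infty)$. The logarithmic Sobolev inequalities therefore give
$$D\ge2\rho E_m,\qquad D_M\ge8\pi^2\min|\nabla\xi|^2\,E_M .$$

We now bound $b$. We have $[w\cdot J]=-[\psi\,w\cdot Y]-p'$. Comparing with~\eqref{eq:flux}, we get $B-F(\psi)=-[\psi\,w\cdot Y]/p$. The Cauchy--Schwarz and Csisz\'ar--Kullback inequalities on each level set yield
$$\int_\T|B-F(\psi)|^2p\le\|w\|_\infty^2D,\qquad\int_\T|F(\psi)-A'|^2p\le2\|f\|_\infty^2E_m .$$
So $\int b^2p\le CD$. For every $\eps\in(0,1)$, there is then $C_\eps\ge1$ such that $|\int ap'b|\le\eps D+\eps C_\eps D_M$. By~\eqref{eq:ent}, the functional $\tilde E=E_m+C_\eps E_M$ satisfies
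$$\frac{d\tilde E}{dt}\le-(1-\eps)(D+C_\eps D_M)\le-2(1-\eps)\min\{\rho,\,4\pi^2\min|\nabla\xi|^2\}\,\tilde E .$$
We also get $(1-\eps)\int_t^\infty D\le\tilde E(t)$. Since $E\le\tilde E\le C_\eps E$, the announced estimate follows for small $\eps$.

Finally, if $|\nabla\xi|^2$ is a function of $\xi$, then this function is $a$. The standard local mean force is $f=(\nabla\xi\cdot\nabla V-\Delta\xi+a')/a$, and~\eqref{eq:corr} reads $B=F(\psi)$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Under (i), a lift of $\xi$ to $\R^d$ is a strictly monotone function of a linear form. So $|\nabla\xi|$ is locally constant on level sets, and (ii) follows from [H1].

Conversely, assume that $|\nabla\xi|^2=a(\xi)$. On $\R^d$, the function $\zeta=\int_0^\xi a^{-1/2}$ satisfies $|\nabla\zeta|^2=1$. Differentiating twice, we see that its Hessian $H$ solves $\dot H=-H^2$ along the flow lines of $\nabla\zeta$. These lines are defined for all real times. A nonzero symmetric solution of this equation blows up in finite time, in the future or in the past. So $H=0$, which is (i).

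Assume (ii). By Lemma~\ref{lem:wp}, the solutions of~\eqref{eq:abf} are global, and smooth for $t>0$. Theorem~\ref{th:corr} applies to them, so $\psi_t\to\psi_\infty$ exponentially fast in $L^1$. By interpolation with the $H^{k+1/2}$ bound, the same holds in $H^k$. Hence $\psi_t$ and $B_t=F(\psi_t)$ converge uniformly and exponentially fast. This is (iii), which implies (iv) and (v).

If (ii) does not hold, then $d(w\cdot dq)=d(|\nabla\xi|^{-2})\wedge d\xi$ is not identically zero, because the level sets are connected. So [H2] holds, and Theorem~\ref{th:fail}(a) shows that (iv) and (v) are both false.
\end{proof}

\begin{thebibliography}{99}

\bibitem{al} H.~Alrachid and T.~Leli\`evre. Long-time convergence of an adaptive biasing force method: variance reduction by Helmholtz projection. {\em SMAI J. Comput. Math.}, 1:55--82, 2015.

\bibitem{aronson} D.~G.~Aronson. Non-negative solutions of linear parabolic equations. {\em Ann. Scuola Norm. Sup. Pisa}, 22:607--694, 1968.

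\bibitem{bt} C.~Bardos and L.~Tartar. Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines. {\em Arch. Ration. Mech. Anal.}, 50:10--25, 1973.

\bibitem{bbm} M.~Bena\"im, C.-E.~Br\'ehier, and P.~Monmarch\'e. Analysis of an Adaptive Biasing Force method based on self-interacting dynamics. {\em Electron. J. Probab.}, 25, no.~88, 2020.

\bibitem{bbs} G.~Bouchitt\'e, G.~Buttazzo, and P.~Seppecher. Energies with respect to a measure and applications to low dimensional structures. {\em Calc. Var. Partial Differential Equations}, 5:37--54, 1997.

\bibitem{bm} M.~Briane and G.~W.~Milton. Homogenization of the three-dimensional Hall effect and change of sign of the Hall coefficient. {\em Arch. Ration. Mech. Anal.}, 193:715--736, 2009.

\bibitem{ckv} G.~Ciccotti, R.~Kapral, and E.~Vanden-Eijnden. Blue Moon sampling, vectorial reaction coordinates, and unbiased constrained dynamics. {\em ChemPhysChem}, 6:1809--1814, 2005.

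\bibitem{dp} E.~Darve and A.~Pohorille. Calculating free energies using average force. {\em J. Chem. Phys.}, 115:9169--9183, 2001.

\bibitem{deimling} K.~Deimling. {\em Nonlinear Functional Analysis}. Springer, 1985.

\bibitem{elm} V.~Ehrlacher, T.~Leli\`evre, and P.~Monmarch\'e. Adaptive force biasing algorithms: new convergence results and tensor approximations of the bias. arXiv:2007.09941.

\bibitem{hc} J.~H\'enin and C.~Chipot. Overcoming free energy barriers using unconstrained molecular dynamics simulations. {\em J. Chem. Phys.}, 121:2904--2914, 2004.

\bibitem{henry} D.~Henry. {\em Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Mathematics 840, Springer, 1981.

\bibitem{jlr} B.~Jourdain, T.~Leli\`evre, and R.~Roux. Existence, uniqueness and convergence of a particle approximation for the Adaptive Biasing Force process. {\em ESAIM: M2AN}, 44:831--865, 2010.

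\bibitem{kz} P.~Kuchment and H.~Zeng. Convergence of spectra of mesoscopic systems collapsing onto a graph. {\em J. Math. Anal. Appl.}, 258:671--700, 2001.

\bibitem{ll} F.~Legoll and T.~Leli\`evre. Effective dynamics using conditional expectations. {\em Nonlinearity}, 23:2131--2163, 2010.

\bibitem{lmm} T.~Leli\`evre, L.~Maurin, and P.~Monmarch\'e. The adaptive biasing force algorithm with non-conservative forces and related topics. {\em ESAIM: M2AN}, 56:529--564, 2022.

\bibitem{lm} T.~Leli\`evre and K.~Minoukadeh. Long-time convergence of an Adaptive Biasing Force method: the bi-channel case. {\em Arch. Ration. Mech. Anal.}, 202:1--34, 2011. arXiv:1005.0206.

\bibitem{lrs07} T.~Leli\`evre, M.~Rousset, and G.~Stoltz. Computation of free energy profiles with parallel adaptive dynamics. {\em J. Chem. Phys.}, 126:134111, 2007.

\bibitem{lrs08} T.~Leli\`evre, M.~Rousset, and G.~Stoltz. Long-time convergence of an adaptive biasing force method. {\em Nonlinearity}, 21:1155--1181, 2008. Preprint version, with F.~Otto: arXiv:0706.1695.

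\bibitem{lss} T.~Leli\`evre, R.~Santet, and G.~Stoltz. Improving sampling by modifying the effective diffusion. arXiv:2410.00525.

\end{thebibliography}

\end{document}
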